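\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\si{\sigma}
\def\ep{\varepsilon}
\def\dd{\,\textup{d}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title[The expansion of Hardy--Littlewood series]{A short proof of the
Rivoal--Seuret expansion\\ of Hardy--Littlewood series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $s\in(1/2,1]$, Rivoal and Seuret expanded the series
$F_s(x)=\sum_{k\ge1}e^{i\pi k^2x}/k^s$ along the even continued fraction of $x$,
by iterating an approximate modular equation. We give a short, self-contained
proof of the equation and of the expansion. The function $\Omega_s$ in the
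equation is a Mellin transform of the remainder in the unweighted case $s=0$,
and we bound this remainder by integrating Jacobi's identity over an interval.
The expansion follows from this one bound by dominated convergence, with no
theory of continued fractions and no separate treatment of $s=1$.

We then show that $F_s$ converges at an irrational point if and only if its
expansion does. This proves a conjecture of Rivoal and Seuret.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fourier series with square frequencies go back to Riemann's function
$\sum_{k\ge1}\sin(\pi k^2x)/k^2$. Since the work of Hardy and
Littlewood~\cite{HL}, they have been studied through the modularity of the theta
function. When the exponent in the denominator is lowered to $s\le 1$, even the
convergence of the series depends on the arithmetic of $x$. Rivoal and
Seuret~\cite{RS} found an expansion which gives the sum at almost every point.
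The purpose of this article is to prove their result in a simpler way.

For $x,t\in\R$ and real numbers $s,v\ge0$, let
$$
F_{s,v}(x,t)=\sum_{1\le k\le v}\frac{e^{i\pi k^2x+2i\pi kt}}{k^s},
$$
and let $F_s(x,t)$ be the limit as $v\to\infty$, when it exists. We write
$\rho=e^{i\pi/4}$, $\si(x)$ for the sign of $x$ and $\{t\}$ for the fractional
part of $t$. Complex powers take their principal value, and the variable $t$ is
omitted when $t=0$. The failure of modularity is measured by
\begin{equation}\label{eq:Delta}
\Delta_{s,v}(x,t)=F_{s,v}(x,t)-c_s(x)\,e^{-i\pi\{\si(x)t\}^2/x}\,
F_{s,v|x|}\Big(-\frac1x,\frac{\{\si(x)t\}}{x}\Big),
\end{equation}
where $c_s(x)=\rho^{\si(x)}|x|^{s-\frac12}$. Following~\cite{RS}, we define for
$x>0$
\begin{multline}\label{eq:Omega}
\Omega_s(x,t)=\int\limits_{1/2-\rho\infty}^{1/2+\rho\infty}
\frac{e^{i\pi z^2x+2i\pi z\{t\}}}{z^s(1-e^{2i\pi z})}\dd z\\
+\rho x^s\int\limits_{-\infty}^{\infty}e^{-\pi xu^2}
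\sum_{m=1}^{\infty}e^{-i\pi(m-\{t\})^2/x}
\Big(\frac1{(m-\{t\}+\rho xu)^s}-\frac1{m^s}\Big)\dd u,
\end{multline}
and $\Omega_s(x,t)=\overline{\Omega_s(-x,-t)}$ for $x<0$. The two terms
of~\eqref{eq:Omega} are denoted by $U_s(x,t)$ and $W_s(x,t)$. We also put
$$
H_s(x)=\frac{\rho^{\si(x)(1-s)}\,\Gamma(\frac{1-s}2)}{2\,|\pi x|^{\frac{1-s}2}}
\quad(0\le s<1),\qquad H_1(x)=\log\frac1{\sqrt{|x|}}.
$$

\subsection{Statement of the main results}

We begin with the approximate modular equation
\cite[Theorem~2]{RS}.\footnote{Numbers refer to the arXiv version of~\cite{RS}.
We correct three slips in the statement printed there. In $(i)$ it has
$\Omega_s(x,\si(x)t)$, whereas its proof gives $\Omega_s(x,t)$. In $(ii)$, the
constant in $H_s$ has to be conjugated for $x<0$, and boundedness is asserted on
$\R$, which is true only for $s=0$ (see the end of Section~\ref{sec:reg}).}

\begin{theo}\label{theo:mod}
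$(i)$ For $s\ge0$, $0<|x|\le1$, $t\in\R$ and $v>0$, we have
$$
\Delta_{s,v}(x,t)=\Omega_s(x,t)+\OO\Big(\frac1{v^s\sqrt{|x|}}\Big),
$$
with an absolute implicit constant.

$(ii)$ Let $0\le s\le1$. Then $\Omega_s(x)$ is continuous on
$\R\setminus\{0\}$ and has a derivative at every quotient of two odd integers.
Moreover, $\Omega_s-H_s$ is bounded on $[-1,1]\setminus\{0\}$.

$(iii)$ Let $s>1$. Then $\Omega_s(x)$ has a derivative at every $x\ne0$ and
extends continuously to $0$.
\end{theo}

For an irrational $x\in(-1,1)$, let $T(x)$ be the point of $(-1,1)$ congruent to
$-1/x$ modulo $2$. This map generates the even continued fraction of $x$. For
$j\ge0$, we set
$$
x_j=T^j(x),\qquad \beta_j=|x_0x_1\cdots x_{j-1}|,\qquad
w_j=\prod_{\ell<j}c_s(x_\ell)
=e^{i\frac\pi4\sum_{\ell<j}\si(x_\ell)}\,\beta_j^{\,s-\frac12},
$$
so that $\beta_0=w_0=1$. The main theorem of Rivoal and Seuret is the following
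\cite[Theorem~3]{RS}.

\begin{theo}\label{theo:main}
Let $x\in(-1,1)$ be irrational. Assume that one of the following holds:

$(i)$ $\frac12<s<1$ and
$\sum_{j\ge0}\beta_j^{\,s-\frac12}\,|x_j|^{\frac{s-1}2}<\infty$;

$(ii)$ $s=1$, $\sum_{j\ge0}\sqrt{\beta_j}<\infty$ and
$\sum_{j\ge0}\sqrt{\beta_j}\,\log(1/|x_j|)<\infty$.

\noindent Then the series $F_s(x)$ converges, and
\begin{equation}\label{eq:exp}
F_s(x)=\sum_{j=0}^\infty w_j\,\Omega_s(x_j).
\end{equation}
\end{theo}

The proof in \cite[Sections~4--6]{RS} applies Mordell's contour
method~\cite{Mordell} to the weighted sum. This produces a remainder integral
and two remainder series, which must be estimated uniformly in $x$, and more
finely than in Theorem~\ref{theo:mod}$(i)$. The singularity of $\Omega_s$ at $0$
is determined next. Finally, the iteration uses estimates for the even
convergents and, when $s=1$, a splitting of the error into three ranges.

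We need none of these steps, because the weight $k^{-s}$ can be removed from the
problem. If $D(u)=\Delta_{0,u}(x,t)$ denotes the unweighted remainder, we shall
see that
\begin{equation}\label{eq:key}
\Omega_s(x,t)=s\int_1^\infty\frac{D(u)}{u^{s+1}}\dd u\quad(s>0),
\qquad D(u)\ll\min\big(u,|x|^{-1/2}\big),
\end{equation}
and that $\Delta_{s,v}$ is the same integral with $D$ stopped at $v$. The bound
for $D$, which takes a few lines to prove, is the only uniform estimate that we
have to establish for Theorem~\ref{theo:main}. The contour integrals appear only
when we check that \eqref{eq:key} agrees with the definition~\eqref{eq:Omega}.
By analyticity this can be done for large $s$, where there is no remainder to
estimate.

\subsection{Complements to Theorem~\ref{theo:main}}

With one more identity, the same method removes the hypotheses of
Theorem~\ref{theo:main} and describes the set of convergence.

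\begin{theo}\label{theo:iff}
Let $\frac12<s\le1$ and let $x\in(-1,1)$ be irrational. The three series
$$
F_s(x),\qquad \sum_{j\ge0}w_j\,\Omega_s(x_j),\qquad
\sum_{j\,:\,|x_j|<1/2}w_j\,H_s(x_j)
$$
converge or diverge together. When they converge, \eqref{eq:exp} holds.
\end{theo}

In particular, the condition $\sum\sqrt{\beta_j}<\infty$ can be dropped from
Theorem~\ref{theo:main}$(ii)$, which answers a question of~\cite{RS}. We now
give Diophantine conditions. Let $Q_j$ be the denominators of the regular
convergents of $x$, and $\mu(x)$ its irrationality exponent.

\begin{coro}\label{coro}
Let $\frac12<s\le1$ and let $x\in(0,1)$ be irrational.

$(i)$ Assume that
\begin{equation}\label{eq:Q}
\sum_{j\ge0}\frac{Q_{j+1}^{(1-s)/2}}{Q_j^{s/2}}<\infty\quad(s<1),\qquad
\sum_{j\ge0}\frac{\log Q_{j+1}}{\sqrt{Q_j}}<\infty\quad(s=1).
\end{equation}
Then $F_s(x,t)$ converges for every $t$, and \eqref{eq:exp} holds.

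$(ii)$ The hypothesis of Theorem~\ref{theo:main} is satisfied when
$\mu(x)<s+\frac32$, hence for almost every $x$.
\end{coro}

The convergence in $(i)$ is \cite[Theorem~1]{RS}. That \eqref{eq:Q} implies
\eqref{eq:exp} is conjectured in \cite[Section~1.2]{RS}. Part $(ii)$ is obtained
there for $\mu(x)<5/(3-s)$, which is a smaller range when $s<1$.

\subsection{Remarks on earlier work}

The bound $D(u)\ll|x|^{-1/2}$ is the approximate functional equation of Hardy
and Littlewood~\cite{HL}. Proofs by contour integration are given
in~\cite{Mordell,FK}. Smoothing a cut-off before using Poisson's formula is a
standard device. For theta sums it is carried out with dyadic partitions by
Cellarosi and Marklof~\cite{CM} and by Seuret and Ubis~\cite{SU}. We use a single
Gaussian of width $|x|^{-1/2}$ instead, and claim no priority for this variant.
Partial summation is applied to theta sums in \cite[Section~3]{RS} and
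in~\cite{CCU}; here it is applied to the remainder $D$. The geometric series and
the change of contour in Section~\ref{ssec:lemma} are the formal part of
Mordell's argument, as used in~\cite{RS}.

Iterating with a real cut-off and concluding by dominated convergence is the
scheme of Balazard and Martin~\cite{BM}, who follow Wilton. The two choices of
cut-off at the end of Section~\ref{sec:iff} are also taken from~\cite{BM}. Their
general criterion concerns the Gauss map, for which the products $\beta_j$
decrease geometrically. This fails for $T$ near $\pm1$, and
Lemma~\ref{lem:tel} is what replaces it.

As for the set of convergence, Seuret and Ubis~\cite{SU} gave a sufficient
condition and a different necessary one. For $s=1$, Chamizo, C\'ordoba and
Ubis~\cite{CCU} found a necessary and sufficient condition in terms of Gauss
sums, which determines the sum up to a bounded error. To our knowledge,
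Theorem~\ref{theo:iff} is new. We neither use nor reprove the results of
\cite[Theorems~4 and~5]{RS} on auxiliary series.

\medskip

Sections~\ref{sec:theta}, \ref{sec:mod} and~\ref{sec:main} contain the whole
proof of Theorem~\ref{theo:mod}$(i)$ and of Theorem~\ref{theo:main}. They rely
only on Poisson's formula, Cauchy's theorem and analytic continuation.
Section~\ref{sec:reg} treats the regularity of $\Omega_s$.
Theorem~\ref{theo:iff} and Corollary~\ref{coro} are proved in
Sections~\ref{sec:iff} and~\ref{sec:coro}.

\section{A basic property of theta sums}\label{sec:theta}

Both $\Delta_{s,v}$ and $\Omega_s$ have period $1$ in $t$, and both are
conjugated when $(x,t)$ is changed into $(-x,-t)$. In this section and the next,
we may therefore assume that $0<x\le1$ and $0\le t<1$. For $k,m\in\Z$, let
$$
a_k=e^{i\pi k^2x+2i\pi kt},\qquad
b_m=\frac{\rho}{\sqrt x}\,e^{-i\pi(m-t)^2/x},\qquad y_m=\frac{m-t}x.
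$$
Then \eqref{eq:Delta} becomes
\begin{equation}\label{eq:ab}
\Delta_{s,v}(x,t)=\sum_{0<k\le v}\frac{a_k}{k^s}
-\sum_{0<m/x\le v}\frac{b_m}{(m/x)^s}.
\end{equation}
Recall that $D(v)=\Delta_{0,v}(x,t)$.

\begin{prop}\label{prop:HL}
For $v\ge0$, we have $D(v)\ll\min(v,x^{-1/2})$, with an absolute constant.
\end{prop}

\begin{proof}
If $v<x^{-1/2}$, the second sum in~\eqref{eq:ab} is empty and $|D(v)|\le v$.
So it is enough to prove that $D(v)\ll x^{-1/2}$.

Let $\gamma_\lambda(y)=\sqrt\lambda\,e^{-\pi\lambda y^2}$ for $\re\lambda>0$.
Completing the square gives
$$
\int_\R e^{i\pi xu^2}\gamma_x(y-u)\dd u=\frac\rho{\sqrt x}\,\gamma_\lambda(y),
\qquad\text{where }\lambda=\frac{(1-i)x}2 .
$$
Since $xu^2+2(t-m)u=x(u-y_m)^2-(m-t)^2/x$, the Fourier transform at $m$ of the
Schwartz function $u\mapsto e^{i\pi xu^2+2i\pi tu}\gamma_x(y-u)$ is
$b_m\gamma_\lambda(y-y_m)$. Poisson's formula thus gives Jacobi's identity in
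the form
\begin{equation}\label{eq:Jacobi}
\sum_{k\in\Z}a_k\,\gamma_x(y-k)=\sum_{m\in\Z}b_m\,\gamma_\lambda(y-y_m)
\qquad(y\in\R).
\end{equation}

We integrate \eqref{eq:Jacobi} over $0\le y\le v$. Each of $\gamma_x$ and
$\gamma_\lambda$ has integral $1$ and modulus at most $\sqrt x\,e^{-\pi xy^2/2}$.
Hence, if $\gamma$ is either of them and $u\in\R$,
$$
\int_0^v\gamma(y-u)\dd y=\mathbf 1_{(0,v]}(u)
+\OO\big(e^{-\pi xu^2/2}+e^{-\pi x(u-v)^2/2}\big).
$$
When $u$ runs through an arithmetic progression of step $\delta$, these errors
add up to $\OO(1+\delta^{-1}x^{-1/2})$. On the left of~\eqref{eq:Jacobi} we have
$\delta=1$ and $|a_k|=1$. On the right we have $\delta=1/x$ and
$|b_m|=x^{-1/2}$. Therefore
$$
\sum_{0<k\le v}a_k-\sum_{0<y_m\le v}b_m\ll x^{-1/2}.
$$
The last sum runs over $1\le m\le vx+t$, so the left-hand side differs from
$D(v)$ by at most one term $b_m$.
\end{proof}

\section{Proof of Theorem~\ref{theo:mod}, part $(i)$}\label{sec:mod}

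\subsection{Reduction to the unweighted case}\label{ssec:red}

Let $s>0$. All the points $k$ and $m/x$ in~\eqref{eq:ab} are at least $1$.
Writing $y^{-s}=s\int_y^\infty u^{-s-1}\dd u$ at each of them, we get
\begin{equation}\label{eq:Mellin}
\Delta_{s,v}(x,t)=s\int_1^\infty\frac{D(\min(u,v))}{u^{s+1}}\dd u .
\end{equation}
Proposition~\ref{prop:HL} has two consequences. First, since $D\ll x^{-1/2}$,
\begin{equation}\label{eq:lim}
\Delta_{s,v}(x,t)=\Lambda_s+\OO\big(v^{-s}x^{-1/2}\big),
\qquad\text{where }\Lambda_s=s\int_1^\infty\frac{D(u)}{u^{s+1}}\dd u,
\end{equation}
with an absolute constant. Second, for $0<s\le1$ and uniformly in $v$ and $t$,
\begin{equation}\label{eq:dom}
\Delta_{s,v}(x,t)\ll\int_1^\infty\frac{\min(u,|x|^{-1/2})}{u^{s+1}}\dd u
\ll_s\omega_s(x):=
\begin{cases}|x|^{\frac{s-1}2}&(s<1),\\ 1+\log(1/|x|)&(s=1).\end{cases}
\end{equation}

It remains to recognize $\Lambda_s$ as the function~\eqref{eq:Omega}. We use the
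following lemma, proved in Section~\ref{ssec:lemma}.

\begin{lem}\label{lem:id}
Fix $x>0$ and $0\le t<1$. The function $s\mapsto\Omega_s(x,t)$ is holomorphic
for $\re s>0$, and for real $s>2$,
$$
\Omega_s(x,t)=\sum_{k\ge1}\frac{a_k}{k^s}-\sum_{m\ge1}\frac{b_m}{(m/x)^s}.
$$
\end{lem}

By \eqref{eq:ab}, \eqref{eq:lim} and the lemma, $\Lambda_s=\Omega_s(x,t)$ for
$s>2$. As $D$ is bounded, $\Lambda_s$ is also holomorphic for $\re s>0$, so the
equality holds for every $s>0$. This proves $(i)$ for $s>0$.

For $s=0$, Proposition~\ref{prop:HL} reduces $(i)$ to the bound
$U_0(x,t)\ll x^{-1/2}$. At a point $z=\frac12+\rho u$ of the line
$L=\frac12+\rho\R$, we have
\begin{equation}\label{eq:line}
|1-e^{2i\pi z}|\gg\max(1,|e^{2i\pi z}|),\qquad
|e^{i\pi xz^2}|=e^{-\pi x(u^2+u/\sqrt2)},
\end{equation}
the first because $L$ contains no integer and the ratio of the two sides tends
to $1$ at both ends of $L$. Thus $e^{2i\pi tz}/(1-e^{2i\pi z})$ is uniformly
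bounded on $L$, and the bound follows by integrating the Gaussian.

\subsection{Proof of Lemma~\ref{lem:id}}\label{ssec:lemma}

The segment from $m$ to $m-t+\rho xu$ lies in the half-plane
$\re z-\im z\ge m-t$, where $|z|\ge(m-t)/\sqrt2$. Hence
$$
(m-t+\rho xu)^{-s}-m^{-s}\ll(1+x|u|)\,(m-t)^{-\re s-1},
$$
locally uniformly for $\re s>0$. So $W_s$ converges absolutely and is
holomorphic there. By~\eqref{eq:line}, $U_s$ is entire.

Now let $s>2$ and $f(z)=z^{-s}e^{i\pi xz^2+2i\pi tz}$. This function is
holomorphic for $\re z>\im z$ and has Gaussian decay in the directions
$\pm\rho$. For $m\ge1$, we can therefore move $L$ to $y_m+\rho\R$ and obtain
\begin{equation}\label{eq:J}
J_m:=\int_Lf(z)e^{-2i\pi mz}\dd z
=\rho x^se^{-i\pi(m-t)^2/x}\int_\R\frac{e^{-\pi xu^2}}{(m-t+\rho xu)^s}\dd u .
\end{equation}
It follows that $W_s=\sum_{m\ge1}\big(J_m-b_m(m/x)^{-s}\big)$, and what we have
to prove is
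\begin{equation}\label{eq:exact}
F_s(x,t)=U_s(x,t)+\sum_{m\ge1}J_m .
\end{equation}

If $\chi$ is integrable, of bounded variation on $\R$ and continuous at the
integers, then $\sum_k\chi(k)=\lim_M\sum_{|m|\le M}\widehat\chi(m)$
\cite[Chapter~II, \S13]{Zygmund}. Since $s>2$, this form of Poisson's formula
applies to $\chi=f\,\mathbf 1_{[1/2,\infty)}$. Let $L^+$ and $L^-$ be the upper
and lower halves of $L$. In the sector between $[\frac12,\infty)$ and $L^+$, we
have $|f(z)e^{-2i\pi mz}|\le|z|^{-s}$ for large $|z|$. The integral
$\widehat\chi(m)$ can thus be taken along $L^+$. For $m\ge1$, we write it as
$J_m$ minus the integral along $L^-$. This gives
$$
\sum_{|m|\le M}\widehat\chi(m)=\sum_{m=1}^MJ_m
+\int_{L^+}f(z)\sum_{m=0}^Me^{2i\pi mz}\dd z
+\int_{L^-}f(z)\Big(-\sum_{m=1}^Me^{-2i\pi mz}\Big)\dd z .
$$
On its own open half-line, each geometric sum converges boundedly to
$1/(1-e^{2i\pi z})$. Letting $M\to\infty$ proves~\eqref{eq:exact}. \qed

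\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Since $F_{s,v}$ has period $2$, the definition~\eqref{eq:Delta} reads
$F_{s,v}(x)=\Delta_{s,v}(x)+c_s(x)F_{s,v|x|}(T(x))$. After $N$ iterations,
\begin{equation}\label{eq:iter}
F_{s,v}(x)=\sum_{j<N}w_j\,\Delta_{s,v\beta_j}(x_j)+w_N\,F_{s,v\beta_N}(x_N).
\end{equation}
In both cases $(i)$ and $(ii)$, the hypothesis says that
$\sum_j|w_j|\,\omega_s(x_j)<\infty$. As $\omega_s\ge1$, this forces
$\beta_N\to0$, so the last term of~\eqref{eq:iter} is an empty sum for large
$N$. Hence
$$
F_{s,v}(x)=\sum_{j=0}^\infty w_j\,\Delta_{s,v\beta_j}(x_j).
$$
When $v\to\infty$, the $j$-th term tends to $w_j\Omega_s(x_j)$ by
Theorem~\ref{theo:mod}$(i)$, and it remains $\OO(|w_j|\,\omega_s(x_j))$
by~\eqref{eq:dom}. Dominated convergence gives~\eqref{eq:exp}. \qed

\section{Proof of Theorem~\ref{theo:mod}, parts $(ii)$ and $(iii)$}
\label{sec:reg}

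From now on, implicit constants may depend on $s$. By symmetry, it is enough to
study $\Omega_s(x)$ for $x>0$.

\subsection{Regularity on $(0,\infty)$}

The function $U_s$ is smooth on $(0,\infty)$ by~\eqref{eq:line}. To study $W_s$,
let
$$
\phi(y)=\int_\R e^{-\pi u^2}(1+\rho yu)^{-s}\dd u\qquad(y\in\R).
$$
Since $|1+\rho yu|\ge1/\sqrt2$, the function $\phi$ is smooth with bounded
derivatives. It is even and $\phi(0)=1$. Hence $\phi(y)=1+\kappa y^2+\psi(y)$
for a constant $\kappa$, with $\psi(y)\ll y^4$ and $\psi'(y)\ll|y|^3$. Replacing
$u$ by $u/\sqrt x$ in~\eqref{eq:Omega}, we find
\begin{equation}\label{eq:W}
W_s(x)=\kappa\rho\,x^{s+\frac12}F_{s+2}\Big(-\frac1x\Big)
+\rho\,x^{s-\frac12}\sum_{m\ge1}\frac{e^{-i\pi m^2/x}}{m^s}\,
\psi\Big(\frac{\sqrt x}m\Big).
\end{equation}
The last series is of class $C^1$, because the derivative of its $m$-th term is
$\OO(m^{-2})$ locally uniformly. So $\Omega_s$ is continuous, and it is
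differentiable at $x$ whenever $F_{s+2}$ is differentiable at $-1/x$. If $s>1$,
this is true for every $x$, by termwise differentiation. If $s=0$, then $W_s=0$
and there is nothing to prove.

For $0<s\le1$, we need the following case of a theorem of Gerver~\cite{Gerver}
and Luther~\cite{Luther}. It follows from~\eqref{eq:exact}, in the spirit
of~\cite{Smith,Itatsu}.

\begin{lem}
If $r>2$ and $p$, $q$ are odd, then $F_r$ is differentiable at $p/q$.
\end{lem}

\begin{proof}
The sequence $e^{i\pi k^2p/q}$ changes sign under $k\mapsto k+q$. It is
therefore a finite linear combination of sequences $e^{2i\pi kt}$ with $0<t<1$.
So it suffices to show that $h\mapsto F_r(h,t)$ is differentiable at $0$ for
such a $t$.

By \eqref{eq:J} and \eqref{eq:exact}, $F_r(h,t)=U_r(h,t)+\OO(h^{r-1/2})$ as
$h\to0^+$. By~\eqref{eq:line}, $e^{2i\pi tz}/(1-e^{2i\pi z})$ decays
exponentially on $L$, and $|e^{i\pi hz^2}|\le e^{\pi/8}$ there for $0\le h\le1$.
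Hence $U_r(\cdot,t)$ is of class $C^1$ on $[0,1]$, with derivative
$i\pi U_{r-2}(\cdot,t)$. Moving $L$ to $n+L$ and letting the integer $n$ tend to
infinity, the residue theorem gives $U_{r-2}(0,t)=F_{r-2}(0,t)$. Thus
$$
F_r(h,t)=F_r(0,t)+i\pi hF_{r-2}(0,t)+o(h)\qquad(h\to0^+).
$$
Since $F_r(-h,t)=\overline{F_r(h,1-t)}$, the same expansion holds as
$h\to0^-$.
\end{proof}

\subsection{Behavior at the origin}

If $s>1$, part $(i)$ gives $\Omega_s(x)=F_s(x)-c_s(x)F_s(-1/x)$, which tends to
$F_s(0)$ as $x\to0$.

Let $0\le s\le1$ and $0<x\le1$. By~\eqref{eq:W}, $W_s(x)=\OO(1)$.
By~\eqref{eq:line}, the difference $1/(1-e^{2i\pi z})-\mathbf 1_{L^+}(z)$ decays
exponentially on $L$. Therefore
$$
\Omega_s(x)=\int_{L^+}\frac{e^{i\pi xz^2}}{z^s}\dd z+\OO(1)
=\rho^{1-s}\int_1^\infty\frac{e^{-\pi xu^2}}{u^s}\dd u+\OO(1),
$$
where we replaced $L^+$ by the segment $[\frac12,\rho]$ followed by the ray
$\rho[1,\infty)$. If $s<1$, extending the last integral down to $0$ costs
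$\OO(1)$, and the main term becomes $H_s(x)$. If $s=1$, the integral equals
$\int_{\sqrt x}^\infty e^{-\pi u^2}u^{-1}\dd u=H_1(x)+\OO(1)$. This completes
the proof of Theorem~\ref{theo:mod}.

\begin{Remark}
Lemma~\ref{lem:id} gives $\Omega_s(x)=-c_s(x)\,\Omega_s(-1/x)$ for $s>2$, hence
for all $s>0$. For $0<s\le1$, it follows that $|\Omega_s(x)|\gg x^{s/2}$ as
$x\to\infty$, so $\Omega_s-H_s$ is unbounded on $\R\setminus\{0\}$. For $s=0$ it
is bounded. Indeed, for $x\ge1$ we can move $L$ to $x^{-1/2}L$, where
$1/(1-e^{2i\pi z})\ll\sqrt x$, and this gives $U_0(x)=\OO(1)$.
\end{Remark}

\section{Proof of Theorem~\ref{theo:iff}}\label{sec:iff}

We allow $v=\infty$, with $\Delta_{s,\infty}=\Omega_s$. An orbit of $T$ may stay
for a long time near $\pm1$, where $\beta_j$ decreases slowly. The next lemma
shows that the corresponding terms of~\eqref{eq:iter} telescope. For $0<x<1$,
define
$$
g_v(x)=\overline{\Delta_{s,v}(1-x,\tfrac12)},\qquad g_v(-x)=\overline{g_v(x)}.
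$$
By Theorem~\ref{theo:mod}$(i)$, $g_v\to g_\infty$ pointwise as $v\to\infty$.

\begin{lem}\label{lem:tel}
Let $s>\frac12$. Then $g_v(x)$ is bounded uniformly in $v$ and $x$, and
\begin{equation}\label{eq:tel}
\Delta_{s,v}(x)=g_v(x)-c_s(x)\,g_{v|x|}(T(x))
\end{equation}
for every irrational $x$ with $\frac12<|x|<1$.
\end{lem}

\begin{proof}
We may assume that $x>0$ and $v<\infty$. Let $h=1-x$ and
$D(u)=\Delta_{0,u}(h,\frac12)$. The Kusmin--Landau inequality
\cite[Theorem~2.1]{GK} states that $\sum_{k\in I}e^{2i\pi\theta(k)}\ll1/\delta$
if $\theta'$ is continuous and monotonic on the interval $I$ and stays at
distance at least $\delta$ from $\Z$. With $\theta(y)=(hy^2+y)/2$, it gives
$D(u)\ll1$ for $u\le1/(4h)$. For larger $u$, Proposition~\ref{prop:HL} gives
$D(u)\ll h^{-1/2}\ll\sqrt u$. Since $s>\frac12$, \eqref{eq:Mellin} shows that
$g_v(x)$ is bounded.

As $k^2\equiv k\pmod2$, we have $g_v(x)=F_{s,v}(x)-P_v(x)$, where
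$$
P_v(x)=\overline\rho\,h^{s-\frac12}\sum_{1\le m\le vh}
\frac{e^{i\pi(m-1/2)^2/h}}{m^s}.
$$
If $\frac12<x<1$, then $T(x)=2-1/x\in(0,1)$, and $h'=1-T(x)$ satisfies
\begin{equation}\label{eq:h}
xh'=h,\qquad 1/h'=1/h-1.
\end{equation}
Since $e^{-i\pi(m-1/2)^2}=\overline\rho$ for every $m$, we get
$c_s(x)P_{vx}(T(x))=P_v(x)$. This is~\eqref{eq:tel}.
\end{proof}

Let $S=\{j:|x_j|<\frac12\}$. By~\eqref{eq:h}, the positive quantity
$1/(1-|x_j|)$ drops by $1$ at each step $j\notin S$, so $S$ is infinite. At each
step $j\in S$, the number $\beta_j$ is at least halved. Hence $\beta_j\to0$ and
$\sum_{j\in S}|w_j|<\infty$.

For any irrational $x\in(-1,1)$, let $R_v(x)$ be the left-hand side
of~\eqref{eq:tel} minus its right-hand side. By the lemma,
$R_v=\Delta_{s,v}+\OO(1)$, and for $0<v\le\infty$,
\begin{equation}\label{eq:sum}
\sum_{j<N}w_j\,\Delta_{s,v\beta_j}(x_j)
=g_v(x)+\sum_{j<N,\ j\in S}w_j\,R_{v\beta_j}(x_j)+\OO(|w_N|).
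\end{equation}
When $v=\infty$, the left-hand side is $\Sigma_N=\sum_{j<N}w_j\Omega_s(x_j)$,
and $R_\infty=H_s+\OO(1)$ by Theorem~\ref{theo:mod}$(ii)$. So the last two
series in Theorem~\ref{theo:iff} converge or diverge together.

Now let $N\to\infty$ with $1/\beta_N\le v<\infty$. For each $j$, the difference
$R_{v\beta_j}(x_j)-R_\infty(x_j)$ tends to $0$. For $j<N$ it is uniformly
bounded by Theorem~\ref{theo:mod}$(i)$, because $v\beta_j|x_j|\ge1$. We subtract
from \eqref{eq:sum} its case $v=\infty$ and apply dominated convergence on $S$.
In view of~\eqref{eq:iter}, this gives
\begin{equation}\label{eq:final}
F_{s,v}(x)=\Sigma_N+w_N\,F_{s,v\beta_N}(x_N)+o(1).
\end{equation}

If $F_s(x)$ converges, we take $v=1/\beta_N$. The middle term
of~\eqref{eq:final} has modulus $|w_N|$, so $\Sigma_N\to F_s(x)$.

Conversely, assume that $\Sigma_N$ converges. Given $v\ge1$, we define $N$ by
$v\beta_{N+1}<1\le v\beta_N$, so that $N\to\infty$ with $v$.
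By~\eqref{eq:dom} and Theorem~\ref{theo:mod}$(ii)$,
$$
F_{s,v\beta_N}(x_N)=\Delta_{s,v\beta_N}(x_N)\ll\omega_s(x_N)
\ll1+|\Omega_s(x_N)|.
$$
Both $w_N$ and $w_N\Omega_s(x_N)$ tend to $0$, so \eqref{eq:final} shows that
$F_{s,v}(x)\to\lim\Sigma_N$. \qed

\section{Proof of Corollary~\ref{coro}}\label{sec:coro}

\subsection{Proof of part $(i)$}

We repeat Section~\ref{sec:main} with the Gauss map $G(x)=\{1/x\}$. For
$n\in\Z$ we have $F_{s,v}(x+n,t)=F_{s,v}(x,t+\frac n2)$. So we may reduce $-1/x$
modulo $1$ in~\eqref{eq:Delta}, at the cost of changing $t$. Let
$\alpha_j=xG(x)\cdots G^{j-1}(x)$, and recall the classical bounds
$1/(2Q_j)\le\alpha_j\le1/Q_j$. Iteration gives
$$
F_{s,v}(x,t)=\sum_{j\ge0}\zeta_j\,\alpha_j^{s-\frac12}\,
\Delta_{s,v\alpha_j}\big((-1)^jG^j(x),t_j\big),
$$
where $|\zeta_j|=1$ and neither $\zeta_j$ nor $t_j$ depends on $v$. Since
$1/G^j(x)\le2Q_{j+1}/Q_j$, the bound~\eqref{eq:dom} and the
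hypothesis~\eqref{eq:Q} provide a summable majorant. So $F_s(x,t)$ converges,
and Theorem~\ref{theo:iff} gives~\eqref{eq:exp}.

\subsection{Proof of part $(ii)$}

Let $\|\cdot\|$ be the distance to $\Z$. Choose $\ep$ with
$\mu(x)-2<\ep<s-\frac12$, so that $\|qx\|\gg_{x,\ep}|q|^{-1-\ep}$ for all
integers $q\ne0$.

Write $x_{j+1}=2n_j-1/x_j$, where $n_j$ is a non-zero integer. The products
$B_j=x_0\cdots x_{j-1}$ satisfy $B_{j+2}=2n_jB_{j+1}-B_j$. Define integers $q_j$
by the same recurrence, with $q_0=0$ and $q_1=1$. By induction,
$$
B_j\equiv q_jx\pmod 1,\qquad |q_{j+1}|>|q_j|,\qquad q_{j+1}B_j-q_jB_{j+1}=1 .
$$
The last relation gives $|q_{j+1}-q_jx_j|=1/\beta_j$. Let $\eta\in\{-1,0,1\}$ be
the integer nearest to $x_j$, and let $q=q_{j+1}-\eta q_j$, which is not zero.
Since
$$
|q_j|\,|x_j-\eta|\le|q_j|(1-|x_j|)\le|q_{j+1}-q_jx_j|,
$$
we have $|q|\le2/\beta_j$. Therefore
$\beta_j\|x_j\|=|B_{j+1}-\eta B_j|\ge\|qx\|\gg\beta_j^{1+\ep}$, and so
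$|x_j|(1-|x_j|)\gg\beta_j^\ep$. With $\delta=s-\frac12-\ep\in(0,1)$, we conclude
that
$$
\sum_{j\ge0}\frac{\beta_j^{\,s-\frac12}}{|x_j|}
\ll\sum_{j\ge0}\beta_j^{\delta-1}(\beta_j-\beta_{j+1})
\le\int_0^1u^{\delta-1}\dd u<\infty .
$$
As $\omega_s(x_j)\le1/|x_j|$, the hypothesis of Theorem~\ref{theo:main} holds.
Finally, $\mu(x)=2$ for almost every $x$. \qed

\def\refname{Bibliography}
\begin{thebibliography}{99}

\bibitem{BM} M.~Balazard and B.~Martin, \emph{Sur certaines \'equations
fonctionnelles approch\'ees, li\'ees \`a la transformation de Gauss},
arXiv:1807.05719 (2018).

\bibitem{CM} F.~Cellarosi and J.~Marklof, \emph{Quadratic Weyl sums, automorphic
functions, and invariance principles}, arXiv:1501.07661 (2015).

\bibitem{CCU} F.~Chamizo, A.~C\'ordoba and A.~Ubis, \emph{Fourier series in BMO
with number theoretical implications}, Math. Ann. \textbf{376} (2020), 457--473.

\bibitem{FK} A.~Fedotov and F.~Klopp, \emph{An exact renormalization formula for
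Gaussian exponential sums and applications}, arXiv:0909.3079 (2009).

\bibitem{Gerver} J.~Gerver, \emph{The differentiability of the Riemann function
at certain rational multiples of $\pi$}, Amer. J. Math. \textbf{92} (1970),
33--55.

\bibitem{GK} S.~W.~Graham and G.~Kolesnik, \emph{Van der Corput's method of
exponential sums}, London Math. Soc. Lecture Note Ser. \textbf{126}, Cambridge
University Press, 1991.

\bibitem{HL} G.~H.~Hardy and J.~E.~Littlewood, \emph{Some problems of
Diophantine approximation. II. The trigonometrical series associated with the
elliptic $\vartheta$-functions}, Acta Math. \textbf{37} (1914), 193--239.

\bibitem{Itatsu} S.~Itatsu, \emph{Differentiability of Riemann's function},
Proc. Japan Acad. Ser. A \textbf{57} (1981), 492--495.

\bibitem{Luther} W.~Luther, \emph{The differentiability of Fourier gap series
and ``Riemann's example'' of a continuous, nondifferentiable function},
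J. Approx. Theory \textbf{48} (1986), 303--321.

\bibitem{Mordell} L.~J.~Mordell, \emph{The approximate functional formula for
the theta function}, J. London Math. Soc. \textbf{1} (1926), 68--72.

\bibitem{RS} T.~Rivoal and S.~Seuret, \emph{Hardy--Littlewood series and even
continued fractions}, J. Anal. Math. \textbf{125} (2015), 175--225;
arXiv:1211.5426.

\bibitem{SU} S.~Seuret and A.~Ubis, \emph{Local $L^2$-regularity of Riemann's
Fourier series}, arXiv:1405.0810 (2014).

\bibitem{Smith} A.~Smith, \emph{The differentiability of Riemann's functions},
Proc. Amer. Math. Soc. \textbf{34} (1972), 463--468.

\bibitem{Zygmund} A.~Zygmund, \emph{Trigonometric series}, Vol.~I, second
edition, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
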